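\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X_\infty^{(\alpha)}}
\newcommand{\PP}{\mathbf P}
\newcommand{\E}{\mathbf E}
\DeclareMathOperator{\dist}{dist}

\title{Hole probabilities for Mittag-Leffler point processes:\\ a short proof by Cauchy's determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X$, $\alpha>0$, be the planar determinantal point process with the Mittag-Leffler kernel. For two classes of open sets $U$, Adhikari proved that
\[
\lim_{r\to\infty}\frac1{r^{2\alpha}}\log\PP[\X(rU)=0]=R_\emptyset-R_U,
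\]
where $R_U$ is the least weighted logarithmic energy of a probability measure on $U^c$. We give a short proof that treats both classes together and uses neither Fekete points nor large deviation theory. The upper bound comes from averaging Cauchy's determinant over a random sample, and the lower bound from the Cauchy--Schwarz inequality on a disk. Under the exterior ball condition, the proof also gives the error term $O(r^\alpha\log r)$ for every $\alpha>0$.
\end{abstract}

\section{Introduction}

A hole probability is the probability that a point process leaves a prescribed region empty. We consider large holes of general shape for a family of determinantal processes that contains the infinite Ginibre ensemble.

\subsection{Basic notions and the main result}

Fix $\alpha>0$ and put $V(z)=|z|^\alpha$. We write $m$ for Lebesgue measure on $\C$, $D(z,\rho)$ for an open disk, and $D=D(0,(2/\alpha)^{1/\alpha})$. The process $\X$ is determinantal with respect to $m$, with kernel
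\[
\mathbb K^{(\alpha)}_\infty(z,w)=\frac{\alpha}{2\pi}\sum_{j=0}^\infty\frac{(z\bar w)^j}{\Gamma(2(j+1)/\alpha)}\,e^{-(V(z)+V(w))/2}.
\]
Its number of points in a set $A$ is $\X(A)$. The Ginibre case is $\alpha=2$.

Let $\mathcal P(E)$ consist of the probability measures whose support is a compact subset of $E$. Define
\[
p_\sigma(z)=\int\log\frac1{|z-w|}\,d\sigma(w),\qquad I_\sigma=\int p_\sigma\,d\sigma,\qquad
R_\sigma=I_\sigma+\int V d\sigma,
\]
and $R_U=\inf\{R_\sigma:\sigma\in\mathcal P(U^c)\}$. Let $\mu$ be the probability measure $\frac{\alpha^2}{4\pi}|z|^{\alpha-2}dm(z)$ on $D$. For an open set $U\subseteq D$, let $\hat\mu_U$ be the balayage of $\mu|_U$ onto $\partial U$ (see Fact~\ref{ft:bal}). We consider two conditions on $U$.

\begin{enumerate}
\item[(A)] There are open sets $U_k$ with $\overline U\subset U_k\subseteq D$ such that $\hat\mu_{U_k}\to\hat\mu_U$ weakly.
\item[(B)] (Exterior ball condition.) For some $\epsilon>0$, each point of $\partial U$ lies on the boundary of a disk of radius $\epsilon$ contained in $U^c$.
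\end{enumerate}

\begin{theorem}\label{thm:main}
Let $\alpha>0$, and let $U\subseteq D$ be an open set satisfying \textup{(A)} or \textup{(B)}. Then
\begin{equation}\label{eq:main}
\lim_{r\to\infty}\frac1{r^{2\alpha}}\log\PP[\X(rU)=0]=R_\emptyset-R_U
=-\frac12\left[\int_{\partial U}V d\hat\mu_U-\int_UV d\mu\right].
\end{equation}
Under \textup{(B)}, more precisely,
\begin{equation}\label{eq:rate}
\log\PP[\X(rU)=0]=(R_\emptyset-R_U)\,r^{2\alpha}+O(r^\alpha\log r).
\end{equation}
\end{theorem}

\begin{remark}
The limit \eqref{eq:main} is the main result of Adhikari's thesis \cite[Theorems 4.4 and 4.6]{thesis}. There, (A) also requires that $U_k$ decrease to $\overline U$, and (B) is used only for $\alpha\ge1$. The order of the error in \eqref{eq:rate} cannot be lowered in general: for $\alpha=2$ and the unit disk, the second term is $-r^2\log r$ \cite{forrester}.
\end{remark}

\subsection{A brief survey of earlier work}

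\begin{itemize}
\item Adhikari and Reddy \cite{AR} proved \eqref{eq:main} for $\alpha=2$, and Adhikari \cite{thesis,A} extended their method to other $\alpha$. Their upper bound uses the limit theorem for weighted Fekete points. Their lower bound needs two arguments: a regularization of measures under (A), and a separation estimate for Fekete points under (B). They reach the infinite process through the monotonicity of Schur complements and a scaling law for $R_U-R_\emptyset$.

\item Charlier \cite{charlier} obtained the leading term for finite Coulomb gases under (B), for a class of H\"older continuous fields that includes $|z|^\alpha$ with $\alpha<1$.

\item A Bernstein--Markov inequality, applied in one variable at a time, compares a Vandermonde integral with the maximum of its integrand. The maximum is then evaluated by the Fekete limit theorem. See Bloom, Levenberg and Wielonsky \cite[Section 4]{BLW}.

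\item Berman \cite{berman} proved non-asymptotic upper bounds for partition functions with lower semicontinuous fields, using convexity along K\"ahler geodesics. Theorem~\ref{thm:upper} below is a bound of this kind, with an elementary proof.
\end{itemize}

\subsection{Proof techniques and plan of the paper}

Both bounds are obtained by taking an expectation over independent points drawn from an explicit equilibrium measure. Section~\ref{sec:eq} describes this measure. The description is that of \cite{AR,thesis}, and we include its short verification.

Section~\ref{sec:finite} treats finitely many points. The main step is Lemma~\ref{lem:cauchy}, a pointwise bound for the Vandermonde determinant. It replaces Fekete theory and requires no regularity of the measure beyond finite energy. Cauchy's determinant is a classical tool for the two-component plasma \cite{DL,frohlich}, but we have not seen this averaged form of it elsewhere. For the lower bound we borrow the variable-by-variable device of \cite{BLW}, and prove the required one-variable inequality directly. This covers (A) and (B) at once, with no smoothing of measures and no separation of points.

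Section~\ref{sec:infinite} treats the infinite process. As in \cite{AR}, we compare $U$ with a disk. We write the hole probability as a product of minimal norms of polynomials, so that the comparison is just an inclusion of sets. Cutting the product after about $r^\alpha$ factors makes the scaling law unnecessary.

\section{Equilibrium measures}\label{sec:eq}

We use two textbook facts from potential theory. The abbreviation q.e.\ means ``outside a Borel polar set''. The first fact is the definition of balayage.

\begin{fact}[{\cite[Theorem II.4.7]{ST}}]\label{ft:bal}
For open $U\subseteq D$, exactly one measure $\hat\mu_U$ on $\partial U$ has mass $\mu(U)$, vanishes on Borel polar sets, and has the same potential as $\mu|_U$ q.e.\ on $U^c$.
\end{fact}

\begin{fact}[{\cite[Section 3.2]{ransford}, \cite[Lemma I.1.8]{ST}}]\label{ft:energy}
Borel polar sets are null for $m$ and for every $\sigma\in\mathcal P(\C)$ with $I_\sigma<\infty$. If $\sigma,\nu\in\mathcal P(\C)$ have finite energy, then $I_\sigma+I_\nu\ge2\int p_\nu\,d\sigma$.
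\end{fact}

For open $U\subseteq D$, put $\nu_U=\mu|_{U^c}+\hat\mu_U$. This measure belongs to $\mathcal P(\overline D\setminus U)$.

\begin{lemma}\label{lem:eq}
There is a constant $c=c(\alpha)$ such that, for every open $U\subseteq D$, the measure $\nu=\nu_U$ has finite energy, $2p_\nu+V\ge c$ q.e.\ on $U^c$, and
\begin{equation}\label{eq:RU}
R_U=R_\nu=c-I_\nu=\frac c2+\frac12\int V d\nu .
\end{equation}
\end{lemma}

\begin{proof}
Averaging over circles gives $p_\mu(z)=-\int\log\max(|z|,|w|)\,d\mu(w)$. Since $\mu(D(0,t))=\min(1,\alpha t^\alpha/2)$, the continuous radial function $2p_\mu+V$ has derivative $\max(0,\alpha t^\alpha-2)/t$ at radius $t>0$. It therefore equals a constant $c$ on $\overline D$ and is at least $c$ elsewhere.

By Fact~\ref{ft:bal}, $p_\nu=p_\mu$ q.e.\ on $U^c$, and so also $\nu$-a.e. This gives the stated inequality, the finiteness of $I_\nu$, and $2I_\nu+\int Vd\nu=c$. The last two equalities in \eqref{eq:RU} follow. The first holds because, for $\sigma\in\mathcal P(U^c)$ of finite energy, Fact~\ref{ft:energy} gives
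\[
R_\sigma\ge\int(2p_\nu+V)\,d\sigma-I_\nu\ge c-I_\nu=R_\nu.\qedhere
\]
\end{proof}

\section{Processes with finitely many points}\label{sec:finite}

From now on $r$ is large, and
\[
N=r^\alpha,\qquad n=\lfloor N\rfloor-1,\qquad\text{so that }1\le N-n<2 .
\]
Constants may depend on $\alpha$ and on the open sets involved, but not on $N$. Write $\Delta(z)=\prod_{i<j}(z_j-z_i)$ and
\[
Z_k(U)=\int_{(U^c)^k}|\Delta(z)|^2\prod_{i=1}^ke^{-NV(z_i)}\,dm(z_i).
\]
Thus $Z_k(U)/Z_k(\emptyset)$ is the hole probability of $U$ for $k$ points whose joint density on $\C^k$ is proportional to this integrand.

\subsection{Upper bound}

\begin{theorem}\label{thm:upper}
For every open $U\subseteq D$, we have $\log Z_n(U)\le-N^2R_U+O(N\log N)$.
\end{theorem}

We obtain this by integrating a pointwise estimate.

\begin{lemma}\label{lem:cauchy}
Let $\nu\in\mathcal P(\C)$ have finite energy, and put $G(z)=\int|z-w|^{-1}d\nu(w)$. Whenever $G(z_1),\dots,G(z_n)$ are finite,
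\begin{equation}\label{eq:cauchy}
|\Delta(z)|^2\le(n!)^2\,e^{n(n-1)I_\nu}\prod_{i=1}^nG(z_i)^2e^{-2np_\nu(z_i)}.
\end{equation}
Moreover, $\int_\C G^2e^{-V}dm<\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\nu=\nu_U$. At almost every point of $U^c$, the function $G$ is finite and, by Lemma~\ref{lem:eq},
\[
2np_\nu+NV\ge nc+(N-n)V\ge nc+V.
\]
Integrating \eqref{eq:cauchy} therefore gives
\[
Z_n(U)\le(n!)^2\,e^{n(n-1)I_\nu-n^2c}\left(\int_\C G^2e^{-V}dm\right)^{n}.
\]
Now use $c-I_\nu=R_U$ and $n=N+O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cauchy}]
We may assume that the $z_i$ are distinct. Let $w_1,\dots,w_n$ be independent with law $\nu$. As $\nu$ has no atoms, all $2n$ points are almost surely distinct, and Cauchy's determinant identity reads
\[
Y:=\left|\det\left(\frac1{z_i-w_j}\right)_{i,j=1}^n\right|=\frac{|\Delta(z)|\,|\Delta(w)|}{\prod_{i,j}|z_i-w_j|}.
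\]
Expanding the determinant and using independence, we get $\E Y\le n!\prod_iG(z_i)$. Each factor on the right of the identity has an integrable logarithm, because $I_\nu$ and the $G(z_i)$ are finite. By Jensen's inequality,
\[
\log|\Delta(z)|-\binom n2I_\nu+n\sum_ip_\nu(z_i)=\E\log Y\le\log\Big(n!\prod_iG(z_i)\Big).
\]
This is \eqref{eq:cauchy}.

For the last claim, let $d=|w-w'|>0$. If $z$ is at distance $t$ from the nearer of $w,w'$, its distance from the other is at least $\max(t,d/2)\ge(t+d)/3$. Separating $t\ge1$ from $t<1$, we find
\[
\int_\C\frac{e^{-V(z)}\,dm(z)}{|z-w||z-w'|}\le\int_\C e^{-V}dm+2\int_0^1\frac{6\pi\,dt}{t+d}
=\int_\C e^{-V}dm+12\pi\log\Big(1+\frac1d\Big).
\]
Integrate against $d\nu(w)\,d\nu(w')$. The left side becomes $\int G^2e^{-V}dm$, and the right side stays finite since $I_\nu<\infty$.
\end{proof}

\subsection{Lower bound}

\begin{theorem}\label{thm:lower}
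Let $U\subseteq W\subseteq D$ be open. Suppose either that $\overline U\subset W$, or that $W=U$ and $U$ satisfies \textup{(B)}. Then $\log Z_n(U)\ge-N^2R_W-O(N\log N)$.
\end{theorem}

The geometric hypothesis enters only through an inequality of Bernstein--Markov type.

\begin{lemma}\label{lem:disk}
For $U$ and $W$ as in Theorem~\ref{thm:lower}, there is a constant $C$ such that, for large $N$,
\[
|f(z)|^2e^{-NV(z)}\le N^C\int_{U^c}|f|^2e^{-NV}dm
\]
for all $z\in\overline D\setminus W$ and all polynomials $f$ of degree less than $n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The polynomial $\Delta$ has degree less than $n$ in each of its $n$ variables. Applying Lemma~\ref{lem:disk} to them in turn gives
\[
|\Delta(w)|^2\prod_{i=1}^ne^{-NV(w_i)}\le N^{Cn}Z_n(U)\qquad\text{for all }w\in(\overline D\setminus W)^n .
\]
Let the $w_i$ be independent with law $\nu=\nu_W$. Taking logarithms and then expectations, we get
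\[
-n(n-1)I_\nu-nN\int Vd\nu\le Cn\log N+\log Z_n(U).
\]
By \eqref{eq:RU}, the left side is $-N^2R_W+O(N)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:disk}]
Put $\delta=N^{-1-1/\alpha}$. We first choose a disk $B=D(\eta,\rho)\subset U^c$ with
\[
\delta/n\le\rho\le\delta\qquad\text{and}\qquad|z-\eta|\le(1+1/n)\rho .
\]
If $\dist(z,U)\ge\delta/n$, take $B=D(z,\delta/n)$. When $\overline U\subset W$ and $N$ is large, this covers every $z$ in the compact set $\overline D\setminus W$. In the remaining case (B) holds, and $z$ is within $\delta/n$ of a point $y\in\partial U$. Once $\delta\le\epsilon$, we take for $B$ the exterior disk at $y$, shrunk towards $y$ to radius $\delta$.

Write $f(\zeta)=\sum_{k<n}a_k\big((\zeta-\eta)/\rho\big)^k$, so that $\int_B|f|^2dm=\pi\rho^2\sum_{k<n}|a_k|^2/(k+1)$. By the Cauchy--Schwarz inequality and $(1+1/n)^n\le e$,
\[
|f(z)|^2\le e^2n\sum_{k<n}|a_k|^2\le\frac{e^2n^2}{\pi\rho^2}\int_B|f|^2dm .
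\]
Here $n^2/\rho^2\le N^{6+2/\alpha}$. Finally, $B\subset D(z,3\delta)$, and $V$ is H\"older continuous of order $\min(\alpha,1)$ on bounded sets. So $N|V-V(z)|=O(1)$ on $B$, uniformly in $z$, and inserting the weight costs only a constant factor.
\end{proof}

\section{The process with infinitely many points}\label{sec:infinite}

One more lemma links $\X$ to the integrals of the previous section.

\begin{lemma}\label{lem:cut}
For every open $U\subseteq D$,
\[
\log\PP[\X(rU)=0]=\log Z_n(U)-\log Z_n(\emptyset)+O(N).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second equality in \eqref{eq:main} follows from \eqref{eq:RU}, since $\nu_\emptyset=\mu$.

Under (B), Theorems~\ref{thm:upper} and~\ref{thm:lower} give $\log Z_n(U)=-N^2R_U+O(N\log N)$. This includes $U=\emptyset$, for which (B) is vacuous. Lemma~\ref{lem:cut} then yields \eqref{eq:rate}.

Under (A), the same two theorems show that every limit point of $N^{-2}\log Z_n(U)$ lies in $[-R_{U_k},-R_U]$, for each $k$. By \eqref{eq:RU}, together with $U\subset U_k$ and $V\ge0$,
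\[
2(R_{U_k}-R_U)\le\int Vd\hat\mu_{U_k}-\int Vd\hat\mu_U .
\]
The right side tends to $0$, since $V$ is continuous and all these measures live on $\overline D$. Thus $N^{-2}\log Z_n(U)\to-R_U$, and Lemma~\ref{lem:cut} yields \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Let $h_j(U)$ be the minimum of $\int_{U^c}|f|^2e^{-NV}dm$ over monic polynomials $f$ of degree $j$. The minimizers $f_j$ are the monic orthogonal polynomials. Expanding $\Delta(z)=\det(f_{j-1}(z_i))$ and its conjugate gives the familiar formula $Z_k(U)=k!\prod_{j<k}h_j(U)$. For $U=\emptyset$ and $U=D$, rotation invariance gives $f_j(z)=z^j$.

The rescaled process $r^{-1}\X$ has kernel
\[
K(z,w)=r^2\,\mathbb K^{(\alpha)}_\infty(rz,rw)=\sum_{j\ge0}\frac{(z\bar w)^j}{h_j(\emptyset)}\,e^{-N(V(z)+V(w))/2}.
\]
The sum $K_k$ of the first $k$ terms is the kernel of the $k$-point process of Section~\ref{sec:finite}; see \cite[Section 4.5]{HKPV}. For $L=K$ or $L=K_k$, inclusion--exclusion expresses the hole probability of $U$ as
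\[
\sum_{\ell\ge0}\frac{(-1)^\ell}{\ell!}\int_{U^\ell}\det\big(L(z_i,z_j)\big)_{i,j=1}^\ell\,dm^{\otimes\ell}.
\]
By Hadamard's inequality the determinants lie between $0$ and $\prod_iK(z_i,z_i)$, and $\int_UK(z,z)\,dm$ is finite. So dominated convergence applies as $k\to\infty$, and
\begin{equation}\label{eq:prod}
\PP[\X(rU)=0]=\lim_{k\to\infty}\frac{Z_k(U)}{Z_k(\emptyset)}=\frac{Z_n(U)}{Z_n(\emptyset)}\prod_{j\ge n}\frac{h_j(U)}{h_j(\emptyset)}.
\end{equation}

Since $D^c\subseteq U^c\subseteq\C$, the $j$-th factor lies between $q_j:=h_j(D)/h_j(\emptyset)$ and $1$. Put $a=2/\alpha$. The substitution $t=N|z|^\alpha$ shows that $q_j=\PP[S_{j+1}\ge aN]$, where $S_k$ is a sum of $k$ independent Gamma$(a,1)$ variables. As $|n+1-N|<1$, the central limit theorem gives $q_n\to1/2$. Hence $q_j\ge q_n\ge1/3$ for all $j\ge n$ when $N$ is large. By Markov's inequality, $\PP[S_k<aN]\le e^{aN}\,\E e^{-S_k}=e^{aN}2^{-ak}$. Consequently
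\[
\sum_{j\ge n}\log\frac1{q_j}\le3\sum_{j\ge n}(1-q_j)\le3\sum_{k\ge1}\min\big(1,e^{aN}2^{-ak}\big)=O(N).
\]
The product over $j\ge n$ in \eqref{eq:prod} therefore lies between $e^{-O(N)}$ and $1$.
\end{proof}

\end{document}
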